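\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\rft#1{(\ref{#1})}
\def\dfn#1{{\it #1}}
\def\B{{\cal B}}
\newenvironment{proof}[1][]{\noindent{\it Proof#1} }{\hfill\rule{2mm}{2mm}\vspace{3mm}}

\begin{document}
\centerline{\bf Nearly Linear Grid Minors In Planar Digraphs}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

Johnson, Robertson, Seymour and Thomas~\cite{planar} proved that every planar digraph of
sufficiently large tree-width has a cylindrical grid minor of size $n$. We show that tree-width
$n2^{O(\sqrt{\log n})}$ suffices. Later papers use a grid whose radial paths alternate in
direction. For that grid, of order $k$, we show that the threshold is $\Omega(k^2)$ and at most
$k^22^{O(\sqrt{\log k})}$. This determines the exponent for both grids, and shows that no linear
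bound holds for the second. Whether the bounds $O(n)$ and $O(k^2)$ hold remains open.

For planar digraphs, Hatzel, Kawarabayashi and Kreutzer~\cite{HKK} proved the bound $O(k^6)$, and
Schmidt and Kreutzer have announced $O(k^4\log^{12}k)$, as reported in~\cite{CILNS}. The theorem
for all digraphs is due to Kawarabayashi and Kreutzer~\cite{KK}, and polynomial bounds of much
higher degree have recently been given for it~\cite{CILNS,fixed}.

\section{Definitions}

Digraphs are finite, and their paths, walks and circuits are directed. A \dfn{linkage} is a set
of vertex-disjoint paths. We subdivide edges whenever convenient, so ``$D$ contains $G$'' means
that $G$ is a subdigraph of a subdivision of $D$. Logarithms are to base $2$, and implicit
constants are absolute.

A \dfn{minor} of $D$ is a butterfly minor: it arises from a subdigraph by repeatedly contracting
an edge that is the only edge leaving its tail or the only edge entering its head. A \dfn{haven}
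of order $w$ chooses a strong component $\B(X)$ of $D-X$ for each set $X$ of fewer than $w$
vertices, so that $\B(X)\subseteq\B(Y)$ whenever $Y\subseteq X$. By~\cite{dtw}, the tree-width
is at least $w-1$ if there is such a haven, and at most $3w-2$ if there is none. We therefore
work only with havens.

Take disjoint circuits $C_1,\dots,C_n$, each with vertices labelled $1,\dots,2n$ in order. For
each label add a \dfn{radial} path through the $n$ vertices with that label, running either
\dfn{outward} through $C_1,\dots,C_n$ or \dfn{inward} through $C_n,\dots,C_1$. If the first $n$
radial paths are outward and the others inward, we have the \dfn{cylindrical grid of size $n$}
of~\cite{planar}. If they alternate, we have the \dfn{alternating grid of order $n$} used
in~\cite{KK} and since. Our results are the following.

\begin{thm}\label{main}
There is a constant $C$ such that for every $n\ge2$, every planar digraph with a haven of order
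at least $n2^{C\sqrt{\log n}}$ has a cylindrical grid minor of size $n$.
\end{thm}

\begin{thm}\label{alt}
There is a constant $C$ such that for every $k\ge2$, every planar digraph with a haven of order
at least $k^22^{C\sqrt{\log k}}$ has an alternating grid minor of order $k$. Some planar digraph
with a haven of order $\lfloor k^2/2\rfloor$ has no such minor.
\end{thm}

We often describe linkages by functions on faces, a standard device (see~\cite{Sch}). Let a
digraph be drawn in a disk or sphere, and let $h$ be an integer function on its faces that does
not decrease when an edge is crossed from its right to its left. The \dfn{level set} $E_c$
consists of the edges with $h\ge c$ on the left and $h<c$ on the right. It has equal in-degree
and out-degree at every vertex off the boundary. If the values of $h$ around each vertex differ
by at most $g\ge1$, then $E_c$ and $E_{c'}$ are vertex-disjoint when $|c-c'|\ge g$. If we can
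take $g=1$, we call $h$ a \dfn{height function}.

\section{Switches}

This section introduces the pieces from which the grid is built. Our chains are planar relatives
of the path-of-sets systems of~\cite{CC} and the paths of well-linked sets of~\cite{HKMM}.

A \dfn{switch} of width $m$ is a digraph drawn in a disk, with \dfn{inputs} $a_1,\dots,a_m$ of
in-degree $0$ and \dfn{outputs} $b_1,\dots,b_m$ of out-degree $0$. These lie on the boundary in
the cyclic order $a_1,\dots,a_m,b_m,\dots,b_1$, and we require a linkage from any set of inputs
onto any set of outputs of the same size. By planarity, such a linkage preserves the order of the
indices. Ignoring some inputs and outputs gives a switch of any smaller width.

\begin{lem}\label{strip}
Let $G$ be drawn in a disk with inputs and outputs placed as above. Suppose it has disjoint paths
$P_i$ from $a_i$ to $b_i$ $(1\le i\le m)$, $m$ disjoint paths from $P_1$ to $P_m$, and $m$
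disjoint paths from $P_m$ to $P_1$. Then $G$ is a switch.
\end{lem}

\begin{proof}
Choose $k$ inputs and $k$ outputs, and delete fewer than $k$ vertices. There survive a path $P_i$
starting at a chosen input, a path $P_j$ ending at a chosen output, and a path from each of the
other two families. By planarity one of the last two meets $P_i$ and afterwards $P_j$. So a
chosen output is still reachable from a chosen input, and Menger's theorem applies.
\end{proof}

A \dfn{block} of width $m$ consists of three switches of width $m$ in series. The outputs of each
are, in order, the inputs of the next, and otherwise they are disjoint. The outer two switches
let us enter and leave the middle one wherever we please.

A \dfn{chain} of \dfn{size} $m$, \dfn{length} $r$ and \dfn{width} $w$ consists of disjoint blocks
$B_1,\dots,B_r$ of width $m$ and linkages $L_0,\dots,L_r$ of $w$ paths each. The linkage $L_0$
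ends at inputs of $B_1$, and $L_r$ starts at outputs of $B_r$. Every other $L_i$ runs from
outputs of $B_i$ to inputs of $B_{i+1}$ and preserves order. All these paths are disjoint, and
meet the blocks only in the stated ends. The starts of $L_0$ and the ends of $L_r$, in the
induced orders, are the inputs and outputs of the chain.

A \dfn{ring} of width $m$ in $D$ is a switch $S$ of width $m$ contained in $D$, such that any set
of its outputs can be linked back, in order, to any equally large set of its inputs by paths
meeting $S$ only in their ends.

\section{Getting The Wires Straight}

Here we give switches a normal form. The starting point is the idea of~\cite[Section~4]{planar}
that two linkages with a minimal union meet in reverse order.

A \dfn{diagram} of order $d$ is drawn in the rectangle $[0,2d]\times[0,T]$, whose second
coordinate is called \dfn{time}. It consists of $2d$ \dfn{wires} joining the bottom to the top.
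The wires $H_1,\dots,H_d$ are disjoint and directed up, and $V_1,\dots,V_d$ are disjoint and
directed down. At integer times the wires occupy the half-integer positions. Between consecutive
integer times one $H$-wire and a neighbouring $V$-wire meet in a vertex, at the integer position
between them, and either cross or bounce apart. From left to right the order is
\[
H_d,\dots,H_1,V_1,\dots,V_d\ \text{ at time }0,\qquad
V_1,\dots,V_d,H_d,\dots,H_1\ \text{ at time }T.
\]
The wire $H_i$ runs from the input $a_i$ to the output $b_{d+i}$, and $V_j$ from $a_{d+j}$ to
$b_j$.

\begin{thm}\label{sweep}
Every switch of width $2d$ contains a digraph from which a diagram of order $d$ is obtained by
contracting the edges common to its $H$-paths and $V$-paths.
\end{thm}

Each vertex of the diagram stands for a path that is entered at its start and left at its end.
So linkages, switches and chains found in the diagram give the same objects in the switch.
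\medskip

\begin{proof}
Choose a linkage $\cal H$ from $a_1,\dots,a_d$ to $b_{d+1},\dots,b_{2d}$ and a linkage $\cal V$
from $a_{d+1},\dots,a_{2d}$ to $b_1,\dots,b_d$, with as few edges as possible in their union.
Delete everything else, contract the common edges, and suppress vertices of degree two. Every
inner vertex now lies on one path of each linkage. By minimality, neither linkage can be rerouted
so as to avoid one of its edges.

Let $x$ be a height function that increases by one across the edges of $\cal H$ and is constant
across the others, and define $y$ likewise for $\cal V$. The level sets of any height function
with the boundary values of $x$ contain a linkage with the same ends as $\cal H$. So no such
function is constant across an edge of $\cal H$. The same holds for $y$ and $\cal V$.

Form $G^*$ by reversing the edges of $\cal V$. Then $x-y$ increases by one across each edge of
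$G^*$, from right to left. We shall show that $G^*$ is acyclic. Call a face \dfn{cyclic} if its
boundary is a closed walk of $G^*$, and a vertex a \dfn{saddle} if its entering and leaving edges
in $G^*$ alternate. At a saddle the two original paths touch while running in the same direction.
Two opposite faces there have values $(x,y)$ and $(x+1,y+1)$, and we call them its \dfn{lower}
and \dfn{upper} face.
\medskip

\noindent{\it Claim: Every cyclic face is the lower face of a saddle and the upper face of a
saddle.}
\medskip

By the symmetry of $x$ and $y$, we may assume that the cyclic face $F$ is a local maximum of
$x-y$. It is incident with edges of both linkages, and lies to the left of the former and to the
right of the latter. Decreasing $x(F)$ by one makes $x$ constant across an edge of $\cal H$, so
the result is not a height function. Hence some vertex of $F$ is incident with a face $F'$ with
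$x(F')=x(F)+1$, and $F'$ must be opposite $F$ at that vertex. Since $y(F')\le y(F)+1$, the value
of $x-y$ on $F'$ is at least its value on $F$, while on the other two faces it is one less. So
the vertex is a saddle with lower face $F$. Increasing $y(F)$ instead gives a saddle with upper
face $F$. This proves the claim.
\medskip

Identify the $2d$ sources of $G^*$ to one vertex and its $2d$ sinks to another, outside the
disk. If there are $\nu$ inner vertices, Euler's formula gives $\nu+2d$ faces. Count the corners
whose two edges both enter or both leave their vertex. There are $4d$ at the source and sink,
none at a saddle, and two at every other vertex. Every face that is not cyclic has at least two.
Hence there are at least as many cyclic faces as saddles.

By the claim the two numbers are equal, and the upper face of every saddle is cyclic. Applying
the claim to a cyclic face with $x$ maximum gives a contradiction, so there are no cyclic faces.
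A circuit of $G^*$ would enclose one, namely a face at which $x-y$ is extreme. Thus $G^*$ is
acyclic.

An acyclic plane digraph with one source and one sink, both on the outer face, can be swept by
curves in topological order, the edges entering each vertex being consecutive on the current
curve~\cite{DT}. This sweep draws the diagram.
\end{proof}

From now on times are integers. The vertical line at integer position $p$ is the \dfn{gap} $p$.
For the face in gap $p$ at time $t$, let $x$ be the number of $H$-wires to its right and $y$ the
number of $V$-wires to its left. Then $p=d-x+y$. The \dfn{height} of the face is $s(p,t)=x+y$.
The height increases by one across every edge from its right to its left. It changes by one when
$p$ does, and by at most two when $t$ changes by one. Also $s(p,0)=|d-p|$ and
$s(p,T)=2d-|d-p|$. The edges at $a_c$ and $b_c$ separate heights $c-1$ and $c$.

\section{Busy Or Quiet}

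In this section we break one switch into $r$ parallel chains of length $r$, losing only a
constant factor in size beyond the necessary factor $r$. If the wires often turn back, they form
such chains themselves. If not, we find the chains along level sets of the height.

Fix positive integers $r,m$ and $q\ge8000$, and a diagram of order $d=qm$. Divide the $H$-wires
into $q$ \dfn{bands} of $m$ consecutive wires, in order of index, and do the same with the
$V$-wires. The \dfn{tile} $(i,j)$ is the pair formed by the $i$th $H$-band and the $j$th
$V$-band. It is \dfn{full} at time $t$ if the first band is entirely to the right of the second,
and \dfn{empty} if it is entirely to the left. Fullness is preserved by decreasing $i$ or $j$,
and emptiness by increasing them.

A tile \dfn{fills} in a time interval if it is empty at the start and full at the end, and
\dfn{drains} if the reverse holds. A band is \dfn{busy} if there are $6r$ successive
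non-overlapping intervals in which tiles of that band alternately fill and drain.

\begin{lem}\label{busy}
A busy band gives a chain of size $m$, width $m$ and length $r$. It has the same inputs and
outputs as the band, and is drawn between the two outer wires of the band.
\end{lem}

\begin{proof}
Cut time into $3r$ periods, each containing one filling and one draining. In each period the band
is crossed by $m$ wires in one direction and by $m$ wires in the other. Keep only subpaths of
these that run between the outer wires of the band. By \rft{strip} each period gives a switch,
and we group these in threes.
\end{proof}

A \dfn{reversal} is a gap $p$ with a time interval on which either the maximum of $s(p,\cdot)$
exceeds both end values by at least $4m$, or the minimum is below both by at least $4m$. Its
\dfn{location} is $(p,s)$, where $s$ is that extreme value.

Put $\rho=200m$. A \dfn{site} is a pair $(p_0,s_0)$ of multiples of $10\rho$, both within $d/4$
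of $d$. Its tile is $(\lceil x_0/m\rceil,\lceil y_0/m\rceil)$, where $p_0=d-x_0+y_0$ and
$s_0=x_0+y_0$. The site is \dfn{quiet} if the $H$-band of its tile is not busy and no reversal is
located within $4\rho$ of it in both coordinates.

\begin{lem}\label{count}
If fewer than $r$ bands of each kind are busy, then all but $O(rq)$ sites are quiet. If no tile
ever drains, then every site is quiet.
\end{lem}

\begin{proof}
Consider a reversal near a site. We treat maxima; for minima exchange full with empty and reverse
the order of the indices. Let the face at the maximum have coordinates $(x,y)$, and put
$i=\lfloor x/m\rfloor$ and $j=\lfloor y/m\rfloor$. The tile $(i,j)$ is full at the time of the
maximum. It is empty at both ends of the interval, since there the coordinates are at most $x-2m$
and $y-2m$. In particular it drains, and the second assertion follows. Moreover $(i+1,j+1)$ is
never full during the interval.

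Say that a band \dfn{turns} at one of its tiles if there is an interval in which that tile is
empty at both ends and full at some time, while the next tile of the band is never full. If
$(i,j+1)$ is never full during our interval, the $i$th $H$-band turns at $(i,j)$. Otherwise the
$(j+1)$st $V$-band turns at $(i,j+1)$. Either way there is a turn within $O(1)$ tiles of the
site.

Suppose a band turns at $k$ different tiles. For each, fix its interval and a time in it at which
the tile is full. Take two of these times. The interval of the tile with smaller index does not
contain the time of the other tile, so one of its ends lies between the two times. At that end
both tiles are empty. Listing the $k$ times in order therefore gives $2k$ alternate fillings and
drainings. So a band that is not busy turns at fewer than $3r$ tiles.

A busy band has only $q$ tiles, so there are $O(rq)$ turns in all, and each is near $O(1)$ sites.
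Finally, the busy $H$-bands account for $O(rq)$ sites.
\end{proof}

\begin{lem}\label{quiet}
Let a set of quiet sites with the same height $s_0$ be given. There are disjoint paths
$P_1,\dots,P_m$, where $P_i$ runs from $a_c$ to $b_c$ with $c=s_0-2m+4i$, and disjoint blocks of
width $m$, fewer than $6r$ for each site, with the following properties.
\begin{enumerate}
\item Each $P_i$ meets at least one block of each site. It meets any block either not at all or
in a path from the $i$th input to the $i$th output.
\item Every face incident with these paths or blocks has height within $\rho$ of $s_0$.
\item If no tile ever drains, there is just one block for each site.
\end{enumerate}
\end{lem}

\begin{proof}
Consider one site $(p_0,s_0)$. A \dfn{window} is a time interval such that
$s(p_0,t)\le s_0-2\rho$ at one end (its \dfn{low} end), $s(p_0,t)\ge s_0+2\rho$ at the other (its
\dfn{high} end), and neither holds in between. In successive windows the tile of the site
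alternately fills and drains. So there are fewer than $6r$ windows, and only one if no tile
drains.

If $|p-p_0|\le\rho$, then $|s(p,t)-s_0|\le3\rho+1$ throughout a window. Also
$s(p,t)\le s_0-\rho$ at the low end and $s(p,t)\ge s_0+\rho$ at the high end. The absence of
reversals has two consequences.
\begin{itemize}
\item[(a)] Every time $t$ with $|s(p_0,t)-s_0|\le\rho$ lies inside a window.
\item[(b)] Let $t$ lie in a window, with $|p-p_0|\le\rho$ and $|s(p,t)-s_0|\le\rho/2$. Then
$s(p,t')>s(p,t)-4m$ for all $t'$ between $t$ and the high end, and $s(p,t')<s(p,t)+4m$ for all
$t'$ between $t$ and the low end.
\end{itemize}
Indeed, if (a) fails then $s(p_0,\cdot)$ enters the range between $s_0\pm2\rho$ and leaves it on
the same side, which is a reversal. If the first part of (b) fails, the interval from the low end
to $t'$ is a reversal, and the second part is symmetric.
\medskip

\noindent{\it Adjusting the height.} Fix a window, and let $p_1,\dots,p_4$ be $p_0-150m$,
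$p_0-50m$, $p_0+50m$, $p_0+150m$. For each $k$ choose a time $t_k$ in the window with
$|s(p_k,t_k)-s_0|\le1$. Let $\sigma_k$ be the horizontal segment at time $t_k$ from gap $p_k-8m$
to gap $p_k+8m$. It crosses $16m$ wires, and so at least $8m$ of one kind.

If these are $H$-wires, then $s-p=2x-d$ is monotone along $\sigma_k$ and changes by at least
$16m$. If they are $V$-wires, the same is true of $s+p=2y+d$. Accordingly, for $|p-p_k|\le8m$ let
$\psi(p)$ be $-p$ or $p$ plus an integer constant, chosen so that $s+\psi$ runs monotonically
along $\sigma_k$ from $s_0+8m$ down to at most $s_0-8m$. Then $|\psi|\le16m+1$. Extend $\psi$
with the same bound, and with integer steps of size at most one, so that it vanishes at distance
at least $25m$ from $p_1,\dots,p_4$.

Do this for every window of every given site. Put $u=s+\psi$ within each window and within $\rho$
of its site's gap, and $u=s$ elsewhere. Let $c$ range over the $m$ values in the statement, so
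that $s_0-2m<c\le s_0+2m$. A face present at an end of a window, within $\rho$ of $p_0$, has
$|s-s_0|\ge\rho$. So whether it has $u\ge c$ does not depend on which formula is used, and the
level sets $E_c$ of $u$ are well defined.

With either formula, $u$ does not decrease across an edge from right to left, and its values
around a vertex differ by at most four. Hence the sets $E_c$ are vertex-disjoint, and each
contains a path from $a_c$ to $b_c$. These are the paths $P_i$.
\medskip

\noindent{\it Building the blocks.} Return to one window. Take a point $(p,t)$ as in (b) with
$u\le s_0-8m$, and follow its gap to the low end. Along this segment $u<s_0-4m$. So every face at
a vertex of the segment has $u<s_0-2m$, and the segment avoids all the sets $E_c$. Similarly, a
point as in (b) with $u\ge s_0+8m$ is joined to the high end by a vertical segment avoiding them.

Extend each $\sigma_k$ by two such segments to a curve $\Gamma_k$ joining the two ends of the
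window. Each $E_c$ meets $\Gamma_k$ exactly once, in an edge crossing $\sigma_k$. These crossings
occur in order of $c$ and all in the same direction. No $E_c$ meets an end of the window between
$\Gamma_1$ and $\Gamma_4$. So for $k=1,2,3$, each $E_c$ contains a path across the disk between
$\Gamma_k$ and $\Gamma_{k+1}$. We call these paths the \dfn{lines} of the disk, and take them to
be subpaths of the $P_i$ whenever $P_i$ enters.

Put $p^*=p_k+50m$, and note that $\psi=0$ within $25m$ of $p^*$. Just to the right of a given
$H$-wire, $s-p$ is constant. Take $m$ wires for which this constant is within $2m$ of $s_0-p^*$.
Each lies to the left of gap $p^*-12m$ at the low end of the window, and to the right of gap
$p^*+12m$ at the high end. So it has a subpath joining these two gaps and staying between them.

One end of the subpath is at height at most $s_0-8m$ and the other at height at least $s_0+8m$,
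and all heights along it are within $\rho/2$ of $s_0$. The vertical segments above join its two
ends to the two ends of the window without meeting a line. Thus it crosses all the lines of the
disk. Using $s+p$ in the same way, we get $m$ subpaths of $V$-wires that cross the lines in the
opposite direction. By \rft{strip}, the lines and these $2m$ paths form a switch. The three
switches of the window form a block.

Properties 2 and 3 are now clear. For property 1, the region between $\Gamma_1$ and $\Gamma_4$ is
entered by only one edge of $E_c$ and left by only one. Also $a_c$ is to the left of gap $p_0$
and $b_c$ is to its right, so $P_i$ has a vertex in that gap. There $u=s$, so by (a) the vertex
lies in a window, between $\Gamma_2$ and $\Gamma_3$.
\end{proof}

\begin{thm}\label{split}
There is an integer $K$ such that for all $r,m\ge1$, every switch of width at least $Krm$
contains $r$ disjoint chains, each of size $m$, length at least $r$, and width at least
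$m/(Kr^4)$. Their inputs, listed chain by chain, are inputs of the switch in increasing order,
and the same holds for their outputs.
\end{thm}

\begin{proof}
Let $q$ be a large constant multiple of $r$, and use \rft{sweep} to get a diagram of order $qm$.
If $r$ bands of the same kind are busy, apply \rft{busy} to each of them.

Otherwise, since the sites form a square array with side $\Omega(q)$, \rft{count} gives $r$
heights that each have $r$ quiet sites. Apply \rft{quiet} at each of these heights. By property 2
the results for different heights are disjoint, so it suffices to find one chain at each height.

There are fewer than $6r^2$ blocks at this height. Record each $P_i$ as a sequence consisting of
a start symbol, the blocks it visits in order, and an end symbol. At most $7r^2$ symbols occur.
Call an ordered pair of symbols \dfn{light} if it occurs consecutively in fewer than $m/(49r^4)$
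of the $m$ sequences. Fewer than $m$ sequences contain a light pair, so some sequence contains
none.

That sequence lists at least $r$ distinct blocks. Each consecutive pair in it is joined by at
least $m/(49r^4)$ subpaths of the $P_i$. These subpaths preserve order, are disjoint, and meet
blocks only in their ends. Keeping equally many for each pair gives the chain.
\end{proof}

\section{Coming Full Circle}

We now obtain a ring from a haven with only a constant loss. We first find nested circuits with
linkages across them in both directions. This structure appears in~\cite[Section~6]{planar}, and
Chekuri, Ene and Pilipczuk~\cite{CEP} obtain it with a polylogarithmic loss. Our way of finding
it follows the idea, from~\cite{GM11}, of locating two points that are far apart with respect to
a tangle.

Let $D$ be drawn on the sphere and have a haven $\B$ of order $100N$, where $N\ge2$. Replacing
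$D$ by $\B(\emptyset)$, we may assume that it is strongly connected. Draw a triangulation $R$
whose \dfn{nodes} are the vertices and faces of $D$, as follows. In each corner, join the vertex
to the face by a two-way edge of cost $1/2$. Across each edge of $D$, draw a one-way edge of cost
$0$ from the face on its left to the face on its right. There is one triangle for each end of
each edge of $D$.

Let $\delta$ denote distance in $R$. For a closed walk $W$ of $R$, let $V(W)$ be the set of
vertices of $D$ on it. The cost of $W$ is its number of visits to such vertices. Two closed
curves on the sphere have algebraic intersection number zero, and $W$ crosses all edges of $D$ in
the same sense. Hence:
\begin{itemize}
\item[$(*)$] The number of times $W$ crosses edges of a closed walk of $D$ is at most the number
of times the two walks meet at vertices, counting pairs of visits.
\end{itemize}
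In particular, the drawing of $\B(X)$ avoids $W$ whenever $V(W)\subseteq X$.

If $W$ is a circuit of $R$ that is a simple closed curve of cost at most $N$, the closed disk it
bounds that does not contain $\B(V(W))$ is called \dfn{small}. Every triangle is small, so the
maximal small disks cover the sphere. No two small disks cover it, because $\B(V(W)\cup V(W'))$
avoids both. It follows that the boundary of a maximal small disk never lies in the interior of
another small disk.

\begin{lem}\label{far}
There are faces $F_0,F_1$ of $D$, each a node on the boundary of a maximal small disk, with
$\delta(F_0,F_1)+\delta(F_1,F_0)>20N$.
\end{lem}

\begin{proof}
Choose any $F_0$ on such a boundary, and suppose there is no suitable $F_1$. Let $G$ be the union
of all these boundaries and of a tree $T$ of shortest paths from $F_0$ to their nodes. Then every
node $v$ of $G$ lies on a closed walk $Z_v$ of cost at most $21N$ that contains the path of $T$
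to $v$.

For each edge $uv$ of $G$ not in $T$, fix a boundary $W'$ containing it. The fundamental cycle of
$uv$ lies in $Z_u\cup Z_v\cup W'$, and so has $\B(V(Z_u)\cup V(Z_v)\cup V(W'))$ on one side. Call
this its \dfn{big} side. Any two big sides overlap, since together they involve at most $86N$
vertices of $D$. The big sides correspond to subtrees of the tree dual to $T$. By the Helly
property for subtrees, some face $\Phi$ of $G$ lies in all of them.

Let $W=v_0v_1\dots v_\ell$, with $v_\ell=v_0$, bound a maximal small disk. Let $z_j$ be the
closed curve that follows $T$ from $F_0$ to $v_0$, then $W$ to $v_j$, then $T$ back to $F_0$. Put
$X_j=V(Z_{v_0})\cup V(Z_{v_j})\cup V(W)$. We claim that $z_j$ has the same winding number at
$\Phi$ as at $\B(X_j)$.

This is trivial for $j=0$. The difference $z_{j+1}-z_j$ is zero or an oriented fundamental cycle.
The haven gives a vertex lying in $\B(X_j)$, in $\B(X_{j+1})$, and on the big side of that cycle
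if there is one, since at most $65N$ vertices are involved. As $\Phi$ is on the big side too, the
claim follows by induction.

Taking $j=\ell$ shows that $\Phi$ lies outside the small disk bounded by $W$. But these disks
cover the sphere, a contradiction.
\end{proof}

\begin{thm}\label{glued}
Let $m\ge2$. A planar digraph with a haven of order $10100m$ contains a digraph obtained from a
switch of width $m$ by identifying $a_i$ with $b_i$ for every $i$.
\end{thm}

\begin{proof}
Put $N=101m$. Take $F_0,F_1$ as in \rft{far}, on boundaries $W_0,W_1$. By symmetry we may assume
that $\lambda=\delta(F_0,F_1)\ge\delta(F_1,F_0)$, so $\lambda>10N$. Let $\gamma$ be a shortest
path of $R$ from $F_0$ to $F_1$, and extend it to a closed walk $W$ of cost at most $2\lambda$.

The function $\delta(F_0,\cdot)$ is a height function on the faces of $D$. Its level sets contain
disjoint circuits $C_1,\dots,C_\lambda$, each with $F_0$ on its right and $F_1$ on its left. A
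walk of $R$ can pass from the right of $C_i$ to its left only at a vertex. So $\gamma$ meets each
$C_i$ exactly once, at a vertex, and the circuits are nested in order. For the same reason $W_0$
lies to the right of $C_{N+1}$, and $W_1$ to the left of $C_{\lambda-N}$. By averaging, choose
$i\in[\lambda/5,2\lambda/5]$ and $j\in[3\lambda/5,4\lambda/5]$ so that $W$ visits each of $C_i$
and $C_j$ at most $20$ times.
\medskip

\noindent{\it Claim: There are $N$ disjoint paths from $C_i$ to $C_j$, and $N$ from $C_j$ to
$C_i$.}
\medskip

The two parts are proved alike. If the first fails, Menger's theorem gives a set $X$ of fewer
than $N$ vertices, in the closed annulus between $C_i$ and $C_j$, that meets all such paths. Let
$Y$ be the set of vertices reachable in $D-X$ from those on or to the right of $C_i$. Take the
triangles belonging to an end $v$ of an edge $e$ such that $v$ or the tail of $e$ is in $Y$.

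The boundary of their union passes through no vertex of $D$ outside $X$, and crosses only edges
of $D$ that enter $Y$. So it splits into circuits of $R$ of cost less than $N$, all lying
strictly between $C_{i-1}$ and $C_{j+1}$. One of them separates $F_0$ from $F_1$. Then $W_0$ or
$W_1$ lies in the interior of its small disk, which is impossible. This proves the claim.
\medskip

Pair the paths of the two linkages, and close each pair into a closed walk using arcs of $C_i$
and $C_j$. These $N$ walks meet $W$ at vertices at most $4\lambda+40N\le8\lambda$ times in all.
By $(*)$, $\gamma$ meets the $2N$ paths at most $10\lambda$ times, counting both edge crossings
and vertices.

Between $C_i$ and $C_j$ there are at least $\lambda/(10m)$ disjoint annuli, each spanning $m$
consecutive circuits. In one of them there are at most $100m$ of these meetings, so at least $m$
paths of each linkage cross it without meeting $\gamma$ there. Keep these crossing subpaths and
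the $m$ circuits, cut the annulus along $\gamma$, and apply \rft{strip}.
\end{proof}

\begin{thm}\label{ring}
There is a constant $K'$ such that every planar digraph with a haven of order $K'm$ contains a
ring of width $m$.
\end{thm}

\begin{proof}
Put $q=8000$ and $r=1$. By \rft{glued} and \rft{sweep} we get a diagram of order $qm$ in which
$a_c$ and $b_c$ are the same vertex of $D$ for every $c$.

Suppose that some tile is full at time $t$ and empty at a later time $t'$. Let $S$ be the union
of its $2m$ wires up to time $t$, with their ends at time $0$ trimmed off. At time $t$, regard
the $V$-wires as the inputs of $S$ and the $H$-wires as its outputs. Each of these $V$-wires
meets each of these $H$-wires before time $t$, and again between $t$ and $t'$. By Menger's
theorem, the earlier meetings make $S$ a switch and the later ones provide the return linkages.
These preserve order by planarity.

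If no tile drains, choose any site. It is quiet by \rft{count}. By \rft{quiet} there is one
block, and all of $P_1,\dots,P_m$ pass through it. Since $a_c=b_c$, they link its outputs back to
its inputs in order. The middle switch of the block is therefore a ring.
\end{proof}

\section{Assembling The Grid}

It remains to apply \rft{split} repeatedly. Given $2n$ ordered inputs and $2n$ ordered outputs,
an \dfn{$n$-crossing} consists of two order-preserving linkages: $P_1,\dots,P_n$ from the first
$n$ inputs to the last $n$ outputs, and $Q_1,\dots,Q_n$ from the last $n$ inputs to the first $n$
outputs. We require that each $P_i\cap Q_j$ is a path, that each $P_i$ meets $Q_1,\dots,Q_n$ in
this order, and that each $Q_j$ meets $P_n,\dots,P_1$ in this order.

\begin{thm}\label{cross}
Let $b\ge2$ and $j\ge0$, and put $m_j=2K(2b)^4(2Kb)^j$, with $K$ as in \rft{split}. Every chain
of width $2b^j$, length at least $2bj+1$ and size at least $m_j$ contains a $b^j$-crossing from
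its inputs to its outputs.
\end{thm}

\begin{proof}
For $j=0$, take a path $P$ through the chain from the first input to the second output. Follow a
path from the second input until it first meets $P$, which we can arrange to happen in the first
switch. Similarly, in the last switch take a path to the first output that leaves $P$ and does
not return. Joining these along $P$ gives a $1$-crossing.

Suppose the result holds for $j$, and consider a chain as in the statement for $j+1$. Since
$m_{j+1}=K(2b)m_j$, \rft{split} gives $2b$ disjoint \dfn{subchains} in the middle switch of each
block. They have size $m_j$ and length at least $2b$, and we may take them to have width $2b^j$.

We route $2b$ groups of $b^j$ paths through the chain in $2b-1$ rounds, using $j+1$ blocks for
each round. The chain is long enough for this, and any blocks left over are simply traversed.
Number the first $b$ groups $1,\dots,b$ from the middle outwards, and likewise the last $b$. In
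round $\ell$, group $\alpha$ of the first kind exchanges places with group $\beta$ of the second
kind whenever $\alpha+\beta=\ell+1$. These two groups are adjacent at the start of that round.

In each block of the round, assign a subchain to every exchanging pair and to every remaining
group, respecting their order. The outer switches of the blocks and the linkages between blocks
connect the assigned subchains by disjoint paths, in order. A group that is not exchanging passes
through its subchains as a linkage. The subchains of an exchanging pair combine into one chain of
length at least $2b(j+1)$. By induction it contains a $b^j$-crossing, which performs the
exchange.

Each group of the first kind crosses each group of the second exactly once, and in the required
order. So together the paths form a $b^{j+1}$-crossing.
\end{proof}

\begin{proof}[ of \rft{main}]
Put $j=\lceil\sqrt{\log n}\,\rceil$ and $b=2^j$, so that $n\le b^j\le n2^{O(\sqrt{\log n})}$. Put
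$r=4bj+2$ and $m=Kr^4m_j$. Then
\[
K'Krm=O\big((bj)^5\,b^4\,(2K)^j\,b^j\big)=n2^{O(\sqrt{\log n})},
\]
so for suitable $C$, \rft{ring} gives a ring of width $Krm$. By \rft{split} its switch contains a
chain of width $2b^j$, length at least $r$ and size at least $m_j$. Cut this into two chains and
apply \rft{cross} to both. We obtain two $b^j$-crossings in series, $(P_i,Q_i)$ followed by
$(P'_i,Q'_i)$.

The path $Q'_i$ starts where $P_i$ ends. Use the ring to link the end of $Q'_i$ back to the start
of $P_i$ for $1\le i\le n$. This gives disjoint circuits $C_1,\dots,C_n$. The paths
$P'_1,\dots,P'_n$ cross them outward, and $Q_1,\dots,Q_n$ cross them inward. Every intersection
is a path, and every circuit meets $P'_n,\dots,P'_1,Q_1,\dots,Q_n$ in this cyclic order.

Trim each of the $2n$ crossing paths to the part between its first and last circuit. Contracting
the intersections and suppressing vertices of degree two are butterfly contractions, and they
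yield the cylindrical grid of size $n$.
\end{proof}

\begin{proof}[ of \rft{alt}]
For the upper bound it suffices, by \rft{main}, to find an alternating grid of order $k$ in the
cylindrical grid of size $n=k(k+2)$. We use a staircase, as in~\cite{RRST}, to construct disjoint
circuits $Z_1,\dots,Z_k$.

Start $Z_h$ on $C_h$ at label $1$. For $o=0,\,k+1,\,\dots,\,(k-1)(k+1)$ in turn, let it follow
$C_{o+h}$ to label $o+k+2-h$, and then go outward to $C_{o+k+1+h}$. Finally let it continue to
label $n+h$, go inward to $C_h$, and close up. For each $o$, the radial path with label $o+1$
crosses $Z_1,\dots,Z_k$ in order, between $C_{o+1}$ and $C_{o+k}$. After this, the part of
$C_{o+k+1}$ from label $o+2$ to label $o+k+1$ crosses them in the reverse order. These $2k$ paths
are disjoint, and with the circuits $Z_h$ they form a subdivision of the alternating grid.

For the lower bound, take the cylindrical grid of size $n=\lfloor k^2/2\rfloor$. Deleting fewer
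than $n$ vertices leaves some $C_i$, some outward path and some inward path intact. So all the
intact $C_i$ lie in one strong component, and choosing that component defines a haven of order
$n$.

Every circuit of this grid goes round the cylinder exactly once. It therefore uses $2n$ edges of
the $C_i$, at most $n-1$ outward edges and at most $n-1$ inward edges, and has length less than
$4n\le2k^2$. The alternating grid of order $k$ has a circuit of length $2k^2$, which runs along
all the radial paths in turn. Taking minors cannot increase the length of a longest circuit, so
the alternating grid is not a minor.
\end{proof}

The same haven shows that the bound in \rft{main} cannot be less than $n$, since the cylindrical
grid of size $n-1$ is too small to contain that of size $n$. The remaining factor
$2^{O(\sqrt{\log n})}$ comes from balancing the constant lost at each of the $j$ levels of
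\rft{cross} against a power of $b$ that is lost once. We do not know whether it can be replaced
by a constant.

\end{document}
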